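\documentclass{amsart}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\swspace}{Weber-Seifert dodecahedral space}

\begin{document}

\title[Non-Haken surgeries on the Weber-Seifert space]
{The Weber-Seifert dodecahedral space lies in \\
an infinite family of non-Haken manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burton, Rubinstein and Tillmann proved that the {\swspace} is non-Haken.
We extend their theorem to Dehn surgeries on a closed geodesic in this
space: all but finitely many $1/q$ surgeries are non-Haken, whereas every
$p/q$ surgery with $|p|\ge 2$ is Haken. The main step is a fixed point
theorem for actions on trees. We also show that the $n$--fold cyclic covers
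of the Whitehead link with both branching indices equal to $n$ are Haken
for $n=4$ and all $n\ge 6$. The {\swspace} is such a cover with $n=5$.
\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

\subsection{Motivation}

To show that a 3--manifold is non-Haken one must rule out incompressible
surfaces of every genus. There are two common ways to do this. One is to
enumerate normal surfaces by computer, which treats one manifold at a time.
Burton, Rubinstein and Tillmann \cite{brt} answered a question of Thurston
in this way, by proving that the {\swspace} $W$ is non-Haken; see
\cite{bt} for the later development of the method. The other is to perform
surgery on a knot whose exterior contains no closed essential surface, as
Thurston did with the figure-eight knot \cite{thurston}. This gives
infinitely many examples at once.

Subsequent work on $W$ includes the study of its finite covers by Spreer
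and Tillmann \cite{st}, but we know of no extension of the theorem of
\cite{brt} to a family of manifolds. Here we give such an extension. The
space $W$ is a cyclic cover of $S^3$ branched over the Whitehead link. Let
$K\subset W$ be a component of the branch locus, and let $W(p/q)$ denote the
result of $p/q$ surgery on $K$, so that $W(1/0)=W$. (The conventions are
fixed in Section~\ref{s-defns}.)

\begin{theorem}\label{t-surgery}
Let $p$ and $q$ be coprime integers.
\begin{enumerate}[1.]
\item The manifold $W(1/q)$ is non-Haken for $q=0$ and for all but finitely
many other integers $q$. Infinitely many distinct hyperbolic manifolds
arise in this way. For every $q$, each incompressible surface in $W(1/q)$
meets the core of the surgery.
\item If $|p|\ge 2$, then $W(p/q)$ is Haken and contains an incompressible
surface of genus four.
\item The manifold $W(0/1)$ is reducible.
\end{enumerate}
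\end{theorem}

Thus we determine which surgeries on $K$ are Haken, up to finitely many
slopes. The case $q=0$ is the theorem of \cite{brt}, which we use and do not
reprove. Our own arguments need no computer. The exterior of $K$ does
contain closed essential surfaces, so Thurston's approach does not apply
directly. Instead we combine three techniques:
\begin{itemize}
\item We study actions on trees to show that every closed incompressible
surface in the exterior of $K$ contains a curve parallel to the longitude;
\item We twist along the resulting annulus, following Culler, Gordon, Luecke
and Shalen \cite[\S2.4]{cgls}, to transfer such a surface from $W(1/q)$ back
to $W$;
\item We construct incompressible surfaces by tubing, in the spirit of
Oertel \cite{oertel}, Freedman and Freedman \cite{ff}, and Cooper and Long
\cite{cl}.
\end{itemize}

The third technique also applies to the other natural family containing
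$W$, namely the cyclic branched covers $M_{n,k}$ of the Whitehead link
studied by Helling, Kim and Mennicke \cite{hkm}. Here $W=M_{5,2}$.

\begin{theorem}\label{t-covers}
Let $k$ be coprime to $n$. If $n=4$ or $n\ge 6$, then $M_{n,k}$ is Haken and
contains an incompressible surface of genus $n-1$.
\end{theorem}

Together with \cite{brt}, this characterises $W$ within the family.

\begin{corollary}\label{c-unique}
Among the manifolds $M_{n,k}$ with $\gcd(n,k)=1$ and
$k\not\equiv\pm1 \pmod n$, the {\swspace} is the only one that is non-Haken.
\end{corollary}

Two questions remain open. We do not know whether any exceptional values of
$q$ actually occur in Theorem~\ref{t-surgery}, and we do not decide whether
$M_{5,1}$ is Haken.

\subsection{Definitions and key results}\label{s-defns}

All 3--manifolds are orientable. An \emph{incompressible} closed surface is
understood to be embedded, connected, 2--sided and of positive genus. A
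closed irreducible 3--manifold is \emph{Haken} if it contains such a
surface, and \emph{non-Haken} otherwise.

The Whitehead link $L_1\cup L_2$ is the 2--bridge link of type $8/3$. Its
group is
\[ \langle a,b \mid aw=wa\rangle, \qquad w=bab^{-1}a^{-1}b^{-1}ab, \]
where $a$ and $b$ are meridians of $L_1$ and $L_2$, and $\lambda=wa^{-1}$ is
the longitude of $L_1$. For $k$ coprime to $n$, let $M_{n,k}$ be the
branched cover determined by the map to $\Z/n$ with $a\mapsto1$ and
$b\mapsto k$. It is known that $M_{5,2}=W$, and that
$M_{n,k}\cong M_{n,k'}$ whenever $k'\equiv\pm k^{\pm1}\pmod n$; see
\cite[\S2]{mv}.

The preimage of $L_1$ in $M_{n,k}$ is a knot $K$. It has meridian $\mu=a^n$,
and $\lambda$ lifts to a longitude that we also call $\lambda$. The slope
$p/q$ is the class $p\mu+q\lambda$.

We write $E$ for the exterior of $K$ in $W$. The covering transformations of
$W$ are isometries, so $K$ is a simple closed geodesic, and hence the
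interior of $E$ is hyperbolic \cite{kojima}. In Section~\ref{s-trees} we
prove the following key result, which is independent of \cite{brt}.

\begin{theorem}\label{t-annulus}
For every closed incompressible surface $F\subset E$ there is an embedded
annulus in $E$, with interior disjoint from $F$, that joins a curve in $F$
to the longitude $\lambda\subset\bdry E$.
\end{theorem}

Reid and Rouse \cite{rr} obtain a conclusion of this kind for a different
manifold by starting from several fillings that are known to be non-Haken.
Our argument runs in the opposite direction.

Section~\ref{s-tubing} gives the tubing construction, and
Section~\ref{s-sw} contains the proofs of Theorems~\ref{t-surgery}
and~\ref{t-covers}.

\section{Closed surfaces in the knot exterior}\label{s-trees}

A closed incompressible surface in $E$ gives an action of $\pi_1(E)$ on a
tree, in which the peripheral subgroup fixes a vertex. In this section we
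turn the relations of $\pi_1(E)$ into polygons in the tree, and show that
these polygons cannot exist unless $\lambda$ fixes an edge.

\subsection{The fundamental group}

The group $G=\pi_1(E)$ is the kernel of the map
\[ \langle a,b\mid aw=wa,\ b^5=1\rangle\to\Z/5,\qquad
a\mapsto1,\quad b\mapsto2. \]
Put $u=\lambda^{-1}$ and $x_j=a^jba^{-j-2}$ for $j\in\Z$. Then
$x_{j+5}=\mu x_j\mu^{-1}$, and $G$ is generated by $\mu,x_0,\dots,x_4$.

\begin{lemma}\label{l-relations}
The following relations hold in $G$ for all $j$:
\begin{gather}
x_j^{-1}x_{j+1}\,u\,x_{j+2}=x_{j+3}, \label{e-quad}\\
x_jx_{j+2}x_{j+4}x_{j+6}x_{j+8}=\mu^{-2}, \label{e-pent}\\
(ux_j)(ux_{j+2})(ux_{j+4})(ux_{j+6})(ux_{j+8})=\mu^{-2}. \label{e-pent2}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[ x_0x_1^{-1}x_{-2}^{-1}x_{-1}
= ba^{-2}\cdot a^3b^{-1}a^{-1}\cdot b^{-1}a^2\cdot a^{-1}ba^{-1}
= wa^{-1}=u^{-1}. \]
Conjugating by $a^{j+2}$, which commutes with $u$, and rearranging gives
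\eqref{e-quad}. The left sides of \eqref{e-pent} and \eqref{e-pent2} are
$a^jb^5a^{-j-10}$ and $a^j(ub)^5a^{-j-10}$. With $g=ab^{-1}a^{-1}$ we have
$\lambda=bgb^{-1}g^{-1}$. Hence $ub=gbg^{-1}$, and so $(ub)^5=b^5=1$.
\end{proof}

If we set $\mu=1$, then \eqref{e-quad} and \eqref{e-pent} become the six
relations of the dodecahedral presentation of $\pi_1(W)$ given in \cite{st}.

\subsection{Polygons in trees}

A \emph{polygon} in a tree is a cyclic sequence of points, with consecutive
points joined by geodesic \emph{sides}. The \emph{corner} at one of these
points is the length of the intersection of the two sides that meet there.
We use the following elementary facts, naming sides by their lengths.
\begin{enumerate}[(P1)]
\item In a triangle with sides $r,s,t$, the corner between $r$ and $s$ is
$\frac12(r+s-t)$.
\item In a quadrilateral with consecutive sides $r,s,r',s'$, the corner
between $r$ and $s$ exceeds the opposite corner by $\frac12(r+s-r'-s')$.
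\item If a corner is zero, we may \emph{straighten} it by merging its two
sides into one. Each remaining corner of the old polygon is the minimum of
the corresponding new corner and its own two old sides.
\item If several consecutive corners are zero and the sides between them
have positive length, then all the sides at these corners form a single
geodesic. Its length is at most the sum of the other sides, with equality
if the other sides also form a geodesic.
\end{enumerate}
Here (P2) follows by applying (P1) on either side of a diagonal.

\subsection{Lengths and corners}

Let $G$ act on a simplicial tree $T$, and let $O$ be a vertex fixed by $\mu$
and $u$. For $y,z\in T$, write $(y|z)$ for the length of
$[O,y]\cap[O,z]$. Put $P_j=x_jO$, $Q_j=x_j^{-1}O$ and $\ell_j=d(O,P_j)$, and
define
\begin{align*}
\alpha_j&=(P_j|P_{j+1}), & \iota_j&=(Q_j|P_{j+3}), &
\kappa_j&=(Q_j|P_{j+2}),\\
\beta_j&=(Q_j|Q_{j+1}), & \omega_j&=(Q_j|uP_{j+1}), &
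\kappa'_j&=(Q_j|uP_{j+2}).
\end{align*}
Since $\mu P_j=P_{j+5}$ and $\mu Q_j=Q_{j+5}$, these numbers depend only on
$j$ modulo~$5$.

By \eqref{e-quad}, the points $O$, $x_j^{-1}O$, $x_j^{-1}x_{j+1}O$ and
$x_{j+3}O$ form a quadrilateral $R_j$ with sides
$\ell_j,\ell_{j+1},\ell_{j+2},\ell_{j+3}$. Translating each vertex back to
$O$ shows that the corners following these sides are
$\alpha_j,\omega_{j+1},\beta_{j+2},\iota_j$. In the same way, \eqref{e-pent}
and \eqref{e-pent2} give two pentagons $\Pi$ and $\Pi'$. The seven polygons
are listed below, with sides and corners alternating in cyclic order.
\[
\begin{array}{c|cccccccccc}
R_0&\ell_0&\alpha_0&\ell_1&\omega_1&\ell_2&\beta_2&\ell_3&\iota_0\\
R_1&\ell_1&\alpha_1&\ell_2&\omega_2&\ell_3&\beta_3&\ell_4&\iota_1\\
R_2&\ell_2&\alpha_2&\ell_3&\omega_3&\ell_4&\beta_4&\ell_0&\iota_2\\
R_3&\ell_3&\alpha_3&\ell_4&\omega_4&\ell_0&\beta_0&\ell_1&\iota_3\\
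R_4&\ell_4&\alpha_4&\ell_0&\omega_0&\ell_1&\beta_1&\ell_2&\iota_4\\
\hline
\Pi&\ell_0&\kappa_0&\ell_2&\kappa_2&\ell_4&\kappa_4&\ell_1&\kappa_1&
\ell_3&\kappa_3\\
\Pi'&\ell_0&\kappa'_0&\ell_2&\kappa'_2&\ell_4&\kappa'_4&\ell_1&\kappa'_1&
\ell_3&\kappa'_3
\end{array}
\]
Note that any four of the five lengths are the sides of some $R_j$.

For any three points of $T$, the minimum of the three products $(y|z)$ is
attained at least twice. The minimum is therefore attained at least twice in
each of the \emph{triples}
\begin{equation}\label{e-triples}
[\kappa_j,\alpha_{j+2},\iota_j],\quad
[\beta_j,\kappa_{j+1},\iota_j],\quad
[\kappa'_j,\alpha_{j+1},\omega_j],\quad
[\beta_j,\kappa'_j,\omega_{j+1}].
\end{equation}
In particular, no triple has exactly one zero entry.

The list of polygons and triples is invariant under the \emph{shift}
$j\mapsto j+1$. It is also invariant under the \emph{reflection}
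\begin{gather*}
\ell_j\leftrightarrow\ell_{-j},\qquad
\alpha_j\leftrightarrow\beta_{-j-1},\qquad
\iota_j\leftrightarrow\iota_{-j-3},\\
\omega_j\leftrightarrow\omega_{-j-1},\qquad
\kappa_j\leftrightarrow\kappa_{-j-2},\qquad
\kappa'_j\leftrightarrow\kappa'_{-j-2}.
\end{gather*}

\subsection{A fixed point theorem}

\begin{proposition}\label{p-fixed}
Let $G$ act on a simplicial tree, and let $O$ be a vertex fixed by $\mu$ and
$\lambda$. Then either $G$ fixes $O$, or $\lambda$ fixes an edge incident
with $O$.
\end{proposition}

\begin{proof}
Suppose that $u$ fixes no edge at $O$. If $\kappa_j$ and $\kappa'_j$ were
both positive, then $[O,P_{j+2}]$ and $[O,uP_{j+2}]$ would begin with the
same edge, and $u$ would fix this edge. Hence
\begin{equation}\label{e-star}
\kappa_j=0\quad\text{or}\quad\kappa'_j=0\qquad\text{for each } j.
\end{equation}
This condition is also invariant under the shift and the reflection. We show
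that all $\ell_j$ vanish, so that $G$ fixes $O$. Suppose not.

\smallskip\noindent\emph{Case 1: At least two lengths are zero.}
No quadrilateral has exactly one non-zero side, and a quadrilateral with
exactly two non-zero sides has these two equal. So exactly three lengths are
non-zero, and they have a common value $\ell$. Then $\Pi$ and $\Pi'$ are
equilateral triangles. Two of the three non-zero sides are adjacent in the
pentagons, and by (P1) the corner between them is $\ell/2$ in both $\Pi$ and
$\Pi'$. This contradicts \eqref{e-star}.

\smallskip\noindent\emph{Case 2: Exactly one length is zero.}
After a shift, $\ell_0=0$. Then $\Pi$ and $\Pi'$ are quadrilaterals with
sides $\ell_2,\ell_4,\ell_1,\ell_3$, and (P2) gives
\[ \kappa_2-\kappa_1=\kappa'_2-\kappa'_1
=\tfrac12(\ell_2+\ell_4-\ell_1-\ell_3). \]
By \eqref{e-star} this number is zero. Put $e=\ell_1-\ell_4=\ell_2-\ell_3$.
After a reflection we may assume $e\ge0$. Since $\kappa_4$ or $\kappa'_4$
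vanishes, we also have $\ell_1+\ell_4\le\ell_2+\ell_3$.

The polygons $R_0$, $R_2$ and $R_4$ are triangles, and (P1) gives
\begin{gather*}
\omega_1=\tfrac12(\ell_1+e)>0,\qquad
\alpha_2=\tfrac12(\ell_2+\ell_3-\ell_4)>0,\qquad
\beta_1=\tfrac12(\ell_2+e)>0,\\
\beta_2=\tfrac12(\ell_2+\ell_3-\ell_1)\ \ge\ \tfrac12\ell_4\ \ge\
\tfrac12(\ell_4-e)=\omega_3.
\end{gather*}
The triple $[\kappa'_1,\alpha_2,\omega_1]$ shows that $\kappa'_1>0$, so
$\kappa_1=\kappa_2=0$. Straightening $\kappa_1$ in $\Pi$ gives
$\kappa_4=\ell_4>0$, so $\kappa'_4=0$. Straightening $\kappa'_4$ in $\Pi'$
gives $\kappa'_2=\ell_4$.

The triple $[\beta_2,\kappa'_2,\omega_3]$ now forces
$\beta_2=\omega_3=\frac12\ell_4$. Thus $\ell_2+\ell_3=\ell_1+\ell_4$, and so
$\omega_2=\iota_1$ by (P2) in $R_1$. The triple
$[\beta_1,\kappa_2,\iota_1]$ gives $\iota_1=0$. But then
$[\beta_1,\kappa'_1,\omega_2]$ has exactly one zero entry, a contradiction.

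\smallskip\noindent\emph{Case 3: All lengths are positive.}
Neither pentagon has three consecutive zero corners. Otherwise one length
would be the sum of the other four by (P4), whereas the quadrilaterals show
that it is at most the sum of any three others. So each pentagon has two
non-adjacent positive corners, that is, two positive corners with
consecutive indices. After a shift, $\kappa_1,\kappa_2>0$. By
\eqref{e-star}, either $\kappa'_3,\kappa'_4>0$ or $\kappa'_4,\kappa'_0>0$.
The reflection exchanges these alternatives, so we may assume
\begin{equation}\label{e-normal}
\kappa_1,\kappa_2,\kappa'_3,\kappa'_4>0,\qquad
\kappa'_1=\kappa'_2=\kappa_3=\kappa_4=0.
\end{equation}

\smallskip\noindent\emph{Step 1: $\omega_2=0$.}
The triples $[\kappa_1,\alpha_3,\iota_1]$ and $[\beta_1,\kappa_2,\iota_1]$
show that $\iota_1,\alpha_3,\beta_1$ are all positive or all zero. Suppose
they are all zero. Applying (P4) to $\iota_1$, $\alpha_3$ and $\kappa_3$ in
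turn gives
\[ \ell_1+\ell_4\le\ell_2+\ell_3,\qquad
\ell_3+\ell_4\le\ell_0+\ell_1,\qquad
\ell_0+\ell_3\le\ell_1+\ell_2+\ell_4. \]
If $\kappa_0=0$, then $\Pi$ gives $\ell_3+\ell_0+\ell_2\le\ell_1+\ell_4$,
against the first inequality. So $\kappa'_0=0$, and the triple
$[\kappa'_0,\alpha_1,\omega_0]$ shows that $\omega_0$ or $\alpha_1$ is zero.
If $\omega_0=0$, then $R_4$ gives $\ell_4=\ell_0+\ell_1+\ell_2$, against the
second inequality. If $\alpha_1=0$, then $R_1$ gives
$\ell_3=\ell_4+\ell_1+\ell_2$, against the third.

Hence $\beta_1>0$, and the triple $[\beta_1,\kappa'_1,\omega_2]$ gives
$\omega_2=0$.

\smallskip\noindent\emph{Step 2: $\iota_3=0$ and $\kappa'_0>0$.}
The triples $[\beta_3,\kappa'_3,\omega_4]$ and
$[\kappa'_4,\alpha_0,\omega_4]$ show that $\beta_3,\alpha_0,\omega_4$ are
all positive or all zero. If they are all zero, then $R_1$ gives
$\ell_1=\ell_2+\ell_3+\ell_4$ by Step~1, while $R_0$ gives
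$\ell_0+\ell_1\le\ell_2+\ell_3$. This is impossible, so all three are
positive. The triple $[\beta_3,\kappa_4,\iota_3]$ gives $\iota_3=0$, and
(P2) in $R_3$ gives
\begin{equation}\label{e-omega}
\ell_0+\ell_4-\ell_1-\ell_3=2\omega_4>0.
\end{equation}
If $\kappa'_0=0$, then $\Pi'$ gives
$\ell_0+\ell_2+\ell_4\le\ell_1+\ell_3$, contradicting \eqref{e-omega}. So
$\kappa'_0>0$ and $\kappa_0=0$.

The reflected data now satisfy \eqref{e-normal} as well. From here on, the
reflection of each of our conclusions therefore also holds.

\smallskip\noindent\emph{Step 3: Computing the corners.}
Since $\kappa_3=\kappa_0=\kappa_4=0$, the pentagon $\Pi$ consists of two
geodesics, and $\ell_3+\ell_0+\ell_2=\ell_4+\ell_1$. Put
\[ s=\ell_1-\ell_2,\qquad t=\ell_4-\ell_3,\qquad\text{so that }\ell_0=s+t. \]
The reflection exchanges $s$ and $t$. Straightening $\kappa'_1$ and
$\kappa'_2$ turns $\Pi'$ into a triangle with sides $\ell_0$,
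$\ell_2+\ell_4$ and $\ell_1+\ell_3$. By (P1) and (P3),
\begin{equation}\label{e-kappa}
\kappa'_0=\min(\ell_2,t),\qquad \kappa'_3=\min(\ell_3,s),\qquad
\kappa'_4=\min(\ell_1,\ell_4,\ell_2+\ell_3).
\end{equation}
In particular $s,t>0$. Equation \eqref{e-omega} and its reflection become
\[ \omega_4=t-\tfrac12\ell_2,\qquad \omega_0=s-\tfrac12\ell_3. \]
Straightening $\iota_3$ in $R_3$ gives $\beta_0=s+\frac12\ell_2>0$. The
triple $[\beta_0,\kappa'_0,\omega_1]$ then gives $\omega_1>0$, and the
triple $[\kappa'_1,\alpha_2,\omega_1]$ gives $\alpha_2=0$. By reflection,
$\beta_2=0$. Applying (P2) and (P3) in $R_0$, and reflecting the first
result, we obtain
\[ \alpha_0=\omega_0+\tfrac12t,\qquad \beta_4=\omega_4+\tfrac12s,\qquad
\omega_1=\min\bigl(\ell_2,\ \ell_2+\tfrac12(\ell_3-t)\bigr). \]

\smallskip\noindent\emph{Step 4: The contradiction.}
If $\omega_4\le\omega_0$, then $\omega_4<\alpha_0$, and the triple
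$[\kappa'_4,\alpha_0,\omega_4]$ forces $\kappa'_4=\omega_4$. If
$\omega_0\le\omega_4$, then likewise $[\beta_4,\kappa'_4,\omega_0]$ forces
$\kappa'_4=\omega_0$. In either case
\[ \kappa'_4=\min(\omega_0,\omega_4)<\min(s,t)<\min(\ell_1,\ell_4). \]
By \eqref{e-kappa} we have $\kappa'_4=\ell_2+\ell_3$, so both $s$ and $t$
exceed $\ell_2+\ell_3$. The formulae of Step~3 now give
\[ \beta_0>\ell_2,\qquad \kappa'_0=\ell_2,\qquad \omega_1<\ell_2. \]
The minimum of the triple $[\beta_0,\kappa'_0,\omega_1]$ is thus attained
only once, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t-annulus}}

We use the annulus theorem \cite{cf} in the following form. Let $Y$ be a
compact irreducible 3--manifold with incompressible boundary, and let $c$ be
an essential simple closed curve on a torus component of $\bdry Y$. If $c$
is freely homotopic into another boundary component, then an embedded
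annulus joins $c$ to another boundary component.

Cut $E$ along $F$, and let $Y$ be the component containing $\bdry E$. It is
irreducible and has incompressible boundary. The group $G$ acts on the tree
dual to $F$, and $\pi_1(Y)$ is the stabiliser of a vertex $O$. In
particular, $\mu$ and $\lambda$ fix $O$.

We claim that $G$ does not fix $O$. This is clear if $F$ is non-separating.
Otherwise $G=\pi_1(Y)*_{\pi_1(F)}\pi_1(Y')$, where $Y'$ is compact and
$\bdry Y'=F$. The map $H_1(F;\mathbb{Q})\to H_1(Y';\mathbb{Q})$ has
non-trivial kernel, so the injection $\pi_1(F)\to\pi_1(Y')$ is not onto.
Hence $\pi_1(Y)\ne G$.

By Proposition~\ref{p-fixed}, $\lambda$ fixes an edge at $O$. This means
that $\lambda$ is freely homotopic in $Y$ into a copy of $F$, and the
annulus theorem completes the proof. \qed

\section{Tubing}\label{s-tubing}

Throughout this section $n\ge3$ and $\gcd(n,k)=1$. We let $M$ be the result
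of $p/q$ surgery on $K\subset M_{n,k}$, where $p\ne0$. We construct closed
surfaces in $M$ and give a combinatorial condition for them to be
incompressible. The verification uses Whitehead's cut vertex argument
\cite{whitehead}, which Masters, Menasco and Zhang \cite{mmz} have also used
to find incompressible surfaces in cyclic covers.

\subsection{A handlebody}

The component $L_1$ bounds a disc that meets $L_2$ in two points of opposite
sign. The preimage of this disc in the exterior of $K$ is a connected
surface $S$ with $n$ boundary curves of slope $\lambda$. Its Euler
characteristic is $n-2(n-1)=2-n$, so it is planar. Write the exterior of $K$
as $(S\times I)\cup H$, where $H$ is the closure of the complement of
$S\times I$.

The boundary torus is divided into annuli
\[ A_0,\ B_0,\ A_1,\ B_1,\ \dots,\ A_{n-1},\ B_{n-1} \]
in cyclic order, with $A_i\subset\bdry H$ and $B_i\subset\bdry S\times I$.
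The covering transformation $\tau$ corresponding to $1\in\Z/n$ adds one to
each index. Let $c_i$ be the core of $A_i$.

\begin{lemma}\label{l-busting}
The manifold $H$ is a handlebody of genus $n-1$. Let $U\subset\Z/n$ be a set
in which no two elements differ by $k$. Then every essential disc in $H$
meets $\bigcup_{i\notin U}c_i$ in at least two points.
\end{lemma}

\begin{proof}
Cutting the exterior of $L_1$ along the disc gives a ball, in which $L_2$
appears as two arcs forming a clasp. The longitude of $L_1$ is the equator
of this ball, and it separates the ends of one arc from the ends of the
other. The clasp is a trivial tangle: there is a disc that meets the equator
in four points and divides the ball into two halves, each containing one
unknotted arc. In the boundary of each half, the equator appears as two arcs
that separate the two branch points and run in opposite directions.

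Now $H$ is the cyclic branched cover of this ball. Each half lifts to a
ball, and the dividing disc lifts to $n$ discs $D_i=\tau^iD_0$. So $H$
consists of two balls glued along $n$ discs, and is a handlebody of genus
$n-1$.

Since $b\mapsto k$, each arc of the equator lifts to arcs that join $D_i$ to
$D_{i\pm k}$, and the two arcs in one half contribute opposite signs. For a
suitable choice of $D_0$, the curve $c_i$ therefore passes through
\[ D_{i-k},\ D_i,\ D_{i+k},\ D_i \]
in cyclic order. On the boundary of each of the two balls it contributes one
arc from $D_i$ to $D_{i-k}$ and one from $D_i$ to $D_{i+k}$.

On the boundary of each ball, form the graph whose vertices are the $D_i$
and whose edges are the arcs of the curves $c_i$ with $i\notin U$. It has no
loops. For every $i$, at least one of $i$ and $i+k$ lies outside $U$, so the
graph contains the cycle $D_0,D_k,D_{2k},\dots$ through all its vertices.
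Hence it is connected and has no cut vertex.

Suppose that an essential disc $D$ meets our curves at most once. If it
meets some $c_i$ once, replace it by the frontier of a regular neighbourhood
of $D\cup c_i$. This is an essential disc because $H$ has genus at least
two. So we may assume that $D$ misses the curves, and that subject to this
it meets $\bigcup D_j$ minimally. The intersection then consists of arcs.

If there is such an arc, an outermost subdisc of $D$ gives an arc on the
boundary of one ball that joins some $D_j$ to itself and misses the edges of
the graph. Since $D_j$ is not a cut vertex, one side of this arc contains no
vertex, and hence no edge. Sliding $\bdry D$ across this side reduces the
intersection. If there is no such arc, then $\bdry D$ lies on the boundary
of one ball and misses a connected graph, so it bounds a disc in $\bdry H$.
Both cases are contradictions.
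\end{proof}

\subsection{Chord diagrams}

Let $V\subset M$ be the surgery solid torus. Since $p\ne0$, the fibration of
$\bdry V$ by curves parallel to $\lambda$ extends to a Seifert fibration of
$V$. Its base is a disc $\Delta$, which has one cone point of order $|p|$ if
$|p|\ge2$ and no cone point otherwise. The annuli $A_i$ and $B_i$ project to
$2n$ arcs of $\bdry\Delta$, for which we use the same names.

A \emph{chord diagram} is a set of $n$ disjoint chords in $\Delta$ that miss
the cone point and join the $2n$ endpoints of these arcs in pairs. Each
complementary region meets $\bdry\Delta$ only in arcs $A_i$ or only in arcs
$B_i$; we call it an \emph{$A$--region} or a \emph{$B$--region} accordingly.
A region is \emph{thin} if it contains just one such arc and no cone point.

Let $F$ be the union of $S\times\bdry I$ with the $n$ annuli lying over the
chords. Each annulus joins $S\times\{0\}$ to $S\times\{1\}$, so $F$ is a
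connected closed surface of genus $n-1$. It divides $M$ into two pieces. The
piece $Y_A$ is the union of $H$ and the solid tori over the $A$--regions,
and the piece $Y_B$ is the union of $S\times I$ and the solid tori over the
$B$--regions.

\begin{proposition}\label{p-tubing}
Suppose that no $B$--region is thin, and that no two of the indices $i$ for
which $A_i$ lies in a thin region differ by $k$ modulo $n$. Then $M$ is
irreducible and $F$ is incompressible.
\end{proposition}

\begin{proof}
It suffices to show that $Y_A$ and $Y_B$ are irreducible and have
incompressible boundary. The solid torus over a thin region is only a
collar, so we absorb it into $H$. Each of $Y_A$ and $Y_B$ is then a union of
handlebodies glued along annuli, whose cores are essential curves in the
boundaries of these handlebodies.

In each handlebody, every essential disc meets the cores of the gluing
annuli at least twice. For $H$ this is Lemma~\ref{l-busting}. For the solid
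tori it holds because their regions are not thin. For $S\times I$ it holds
because the cores separate the boundary into two incompressible copies of
$S$. In particular the gluing annuli are incompressible, and so $Y_A$ and
$Y_B$ are irreducible.

Suppose that the boundary of $Y_A$ or $Y_B$ has a compressing disc, and
choose one that meets the gluing annuli minimally. By the usual innermost
circle and outermost arc arguments, the intersection consists of arcs that
are essential in the annuli. If it is empty, we have an essential disc in
one handlebody that misses the cores. Otherwise an outermost subdisc meets
the cores exactly once, and is therefore an essential disc in its
handlebody. Neither is possible.
\end{proof}

\section{The Weber-Seifert dodecahedral space and its relatives}\label{s-sw}

We can now prove the results of the introduction. We use the following
diagram twice. The \emph{parallel diagram} has $n$ parallel chords, arranged
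so that $A_i$ shares a region with $A_{-i}$ and $B_i$ shares a region with
$B_{-1-i}$. Only its two end regions contain a single arc. These arcs are
$A_0$ and $A_{n/2}$ if $n$ is even, and $A_0$ and $B_{(n-1)/2}$ if $n$ is
odd.

\begin{proof}[Proof of Theorem~\ref{t-surgery}]
\emph{Part 1.} Suppose that $F$ is an incompressible surface in $W(1/q)$
that misses the core of the surgery. We may assume that $F\subset E$, where
it is again incompressible. Cut $E$ along $F$, and let $Y$ be the component
containing $\bdry E$. Write $Y(r)$ for the filling of $Y$ along the slope
$r$ on $\bdry E$. Then $Y(1/q)$ has incompressible boundary.

By Theorem~\ref{t-annulus}, there is an annulus in $Y$ joining $\lambda$ to
a copy of $F$. The Dehn twist along this annulus is a homeomorphism of $Y$
that fixes $\lambda$ and sends $\mu$ to $\mu\pm\lambda$. A power of it
induces a homeomorphism $Y(1/0)\cong Y(1/q)$, so $Y(1/0)$ also has
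incompressible boundary. The other side of $F$, if there is one, is
unaffected by the filling. Hence $F$ is incompressible in $W$, contradicting
\cite[Theorem~1.1]{brt}. So every incompressible surface in $W(1/q)$ meets
the core.

By Hatcher's theorem \cite{hatcher}, only finitely many slopes on $\bdry E$
are boundary slopes of incompressible, $\bdry$--incompressible surfaces.
Suppose that $W(1/q)$ contains an essential sphere or an incompressible
surface, and choose one that meets the surgery solid torus in the fewest
meridian discs. This number is positive, by the irreducibility of $E$ and
the previous paragraph. By minimality, the part of the surface that lies in
$E$ is incompressible and $\bdry$--incompressible, so $1/q$ is a boundary
slope. Thus $W(1/q)$ is irreducible and non-Haken for all but finitely many
$q$. For $q=0$ it is non-Haken by \cite{brt}.

By Thurston's Dehn surgery theorem \cite{thurston}, $W(1/q)$ is hyperbolic
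for large $|q|$, and its volume tends to the volume of $E$ while remaining
strictly smaller. So infinitely many of these manifolds are distinct.

\emph{Part 2.} Take the parallel diagram with $n=5$, and place the cone
point in the region containing $B_2$. The only thin region is the one
containing $A_0$, so Proposition~\ref{p-tubing} applies.

\emph{Part 3.} In $W(0/1)$, the non-separating planar surface $S$ caps off
to a non-separating sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-covers}]
We apply Proposition~\ref{p-tubing} with $p/q=1/0$. If $n\ge4$ is even, take
the parallel diagram. Its thin regions contain $A_0$ and $A_{n/2}$, and
$n/2\not\equiv\pm k$ because $k$ is coprime to $n$.

Now let $n=2h+1\ge7$. Suppose that $x+y+z=n$, where $1\le x,y,z\le h$. We
construct a diagram whose thin regions are exactly those containing $A_0$,
$A_x$ and $A_{x+y}$. Assign to these three arcs the numbers $h-y$, $h-z$ and
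$h-x$ respectively. If $A_i$ is assigned the number $r$, draw $r$ nested
$B$--regions around it, joining $B_{i-m}$ to $B_{i+m-1}$ for $1\le m\le r$.
Of the $x$ arcs $B_j$ between $A_0$ and $A_x$, this uses
$(h-y)+(h-z)=x-1$. In the same way, exactly one arc $B_j$ remains in each of
the other two intervals. Join the three remaining arcs by a single
$B$--region. Every region other than those of $A_0$, $A_x$ and $A_{x+y}$ now
contains at least two arcs, as required.

It remains to choose $x,y,z\not\equiv\pm k\pmod n$. Let $k_0$ be the integer
with $1\le k_0\le h$ and $k_0\equiv\pm k$.
\begin{itemize}
\item If $k_0\notin\{1,h\}$, take $(x,y,z)=(1,h,h)$.
\item If $k_0\in\{1,h\}$ and $n\ge9$, take $(x,y,z)=(3,h-1,h-1)$.
\item If $n=7$ and $k_0=1$, take $(x,y,z)=(3,2,2)$.
\end{itemize}
This leaves $n=7$ and $k_0=3$. Since $3^{-1}\equiv-2\pmod7$, we have
$M_{7,\pm3}\cong M_{7,2}$, which is covered by the first item.
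\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-unique}]
If $k\not\equiv\pm1$, then $n\ge5$. For $n=5$ the manifold is
$M_{5,\pm2}\cong W$, which is non-Haken by \cite{brt}. For $n\ge6$ it is
Haken by Theorem~\ref{t-covers}.
\end{proof}

We close with some remarks on the scope of these arguments.

\begin{itemize}
\item The genus four surface in Part~2 of Theorem~\ref{t-surgery} lies in
$E$, and is essential there. So the non-Haken manifolds $W(1/q)$ are
fillings of a manifold that contains a closed essential surface. This
surface survives every filling with $|p|\ge2$ and compresses in every
filling with $|p|=1$.

\item The natural sharpening of Theorem~\ref{t-surgery} is that $W(1/q)$ is
non-Haken for every $q$. We have not proved this, nor do we give an explicit
bound on the exceptions. Our proof shows that $q$ can be an exception only
if $1/q$ is a boundary slope of $E$. The corresponding surfaces give actions
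on trees in which the peripheral subgroup fixes no vertex, and
Proposition~\ref{p-fixed} does not apply to these.

\item For $n=5$, the only choice of $(x,y,z)$ in the proof of
Theorem~\ref{t-covers} is $(1,2,2)$, up to order. This fails for both $k=1$
and $k=2$. For $k=2$ the failure is forced by \cite{brt}. The manifold
$M_{5,1}$ is the only $M_{n,k}$ with $n\ge4$ and $\gcd(n,k)=1$ whose status
we leave undecided.
\end{itemize}

\end{document}
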